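\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
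\newcommand{\SH}{\mathcal{SH}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sym}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{rad}}
\newcommand{\qdet}{\operatorname{det}_q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{A short proof of the Harish-Chandra isomorphism for cyclotomic double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wen's theorem that the spherical cyclotomic double affine Hecke algebra (DAHA) is a quantized multiplicative quiver variety for the framed cyclic quiver.
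All lengths of the cycle are treated at once, and the corresponding theorem for the $GL_n$-DAHA is not used.
The proof covers generic $(q,t)$ and $t=q^k$ for every $k\ge 1$.
\end{abstract}

\maketitle

\section{Introduction}
The cyclotomic DAHA of Braverman--Etingof--Finkelberg \cite{BEF} is a $q$-difference counterpart of the rational Cherednik algebra of $\Sigma_n\wr\ZZ/\ell\ZZ$.
In the rational setting, the spherical subalgebra is a quantum Hamiltonian reduction attached to the framed cyclic quiver.
This is due to Etingof--Ginzburg and Gan--Ginzburg \cite{EG,GG} for $\ell=1$, and to Oblomkov and Gordon \cite{Ob,Go} in general.

A multiplicative version was conjectured in \cite{BEF}.
There the reduction is Jordan's quantization \cite{Jo} of a multiplicative quiver variety of Crawley-Boevey--Shaw \cite{CBS}.
Wen \cite{Wen} supplied the appropriate definition for $\ell=1$ and proved the conjecture for generic $(q,t)$ and for $t=q^k$ with $k>2n\ell$.
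His is the only proof known to us.
We give a simpler one, which also removes the bound on $k$.

\begin{main}
Let $n,\ell\ge1$ and $Z=(Z_a)_{a\in\ZZ/\ell\ZZ}\in(\CC^\times)^\ell$. Assume that
\begin{itemize}
\item $q$ is generic and $t=q^k$ for an integer $k\ge 1$, or
\item $(q,t)$ is generic.
\end{itemize}
Then the spherical cyclotomic DAHA $\SH$ with parameters $(Z,q,t)$ is isomorphic to the quantized multiplicative quiver variety $\cA$ of the cyclic quiver with dimension vector $(n,\dots,n)$ and one-dimensional framing at the vertex $1$, taken at the level
\begin{equation}\label{Level}
\xi_1=q^{2n-2}t^2\,Z_1/Z_\ell,\qquad \xi_a=q^{2n}\,Z_a/Z_{a-1}\quad(a\ne1).
\end{equation}
\end{main}

The proof in \cite{Wen} compares the cyclic quiver with the Jordan quiver and then restricts the isomorphism of \cite{Wen0} for the $GL_n$-DAHA.
The comparison needs PBW theorems for the rings of quantum differential operators, a further Ore localization, and long $R$-matrix calculations modulo a left ideal, with separate cases for $\ell=1$, $\ell=2$ and $\ell\ge3$.
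The proof also uses the geometry of Nakajima varieties, a specialization to roots of unity, and Verma modules.
We need none of these.
Our argument has three steps.
\begin{enumerate}
\item We assemble the arrows of the quiver into two matrices, subject to three relations that are the same for every $\ell$.
We solve these relations directly on a space of quantum functions.
This gives a representation of $\cA$ in which three families of quantum traces act as three standard families of elements of $\SH$.
\item Products of the latter elements of degree at most $N$ span a space of an explicit dimension $r_N$.
These elements generate $\SH$, once one of them is inverted.
\item The corresponding filtered piece of $\cA$ has dimension at most $r_N$.
This follows from one quadratic relation and a calculation with traces of commutative matrices.
\end{enumerate}
Generic $t$ is handled in the same argument by viewing it as the germ of the sequence $(q^k)_k$.

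Several ideas are borrowed.
Letting the reduction act on Etingof--Kirillov intertwiners \cite{EK} is due to Varagnolo--Vasserot \cite{VV}, and our function space is a cyclic version of theirs.
Wen also uses these intertwiners, compares dimensions at $q=1$, and produces the Dunkl elements by a conjugation that goes back to \cite{BEF}.
Step (2) is a form of Wallach's Poisson generation argument \cite{Wa}; compare \cite[\S2]{BEF}.
The trace calculation in step (3) adapts \cite[Appendix A]{EG} and the approach to commuting matrices in \cite{Do,Va}. It replaces Gan's restriction theorem \cite{Gan}.

Besides the construction of the algebras involved and textbook facts on DAHAs and quantum groups, we quote three results.
They are the PBW theorem of \cite{BEF} (Theorem \ref{PBW}), the Etingof--Kirillov theorem (Theorem \ref{EKThm}), and the fundamental theorems on matrix invariants (in Lemma \ref{Classical}).
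No result of \cite{Wen} or \cite{Wen0} is used.

\subsection*{Notation}
The ground field $\KK$ is $\CC(q)$ if $t=q^k$, and $\CC(q,t)$ if $t$ is generic.
Embed it in $\CC((h))$ by $q\mapsto e^h$, together with $t\mapsto e^{\sqrt2\,h}$ in the generic case, and put $\LL:=\KK\cap\CC[[h]]$.
This is a discrete valuation ring with uniformizer $q-1$ and residue field $\CC$, in which $t$ reduces to $1$.
If $L$ is a free $\LL$-module and $E\subset\KK\otimes L$ is a subspace, its \emph{reduction} $\overline E$ is the image of $E\cap L$ in $L/(q-1)L$.
Since $E\cap L$ is saturated in $L$,
\begin{equation}\label{Dim}
\dim_\CC\overline E=\dim_\KK E .
\end{equation}
We write $e_r$ for the elementary symmetric polynomials.
Bold letters denote matrices with noncommuting entries.

Finally, $r_N$ is the number of multisets of at most $n$ nonzero pairs $(i,j)\in\ZZ_{\ge0}^2$ with $i\equiv j \pmod\ell$, such that the numbers $i+j$ add up to at most $N$.

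\section{Cyclotomic DAHA}

\subsection{$GL_n$-DAHA}
We follow the conventions of \cite{BEF}, with $q$ replaced by $q^2$.
On $\KK[x_1^{\pm1},\dots,x_n^{\pm1}]$, let $X_i$ be multiplication by $x_i$, let $(\varpi f)(x):=f(q^2x_n,x_1,\dots,x_{n-1})$, and put
\[
T_i:=ts_i+\frac{t-t^{-1}}{x_i/x_{i+1}-1}(s_i-1),\qquad
Y_1:=t^{n-1}T_1^{-1}\cdots T_{n-1}^{-1}\varpi,\qquad Y_{i+1}:=T_iY_iT_i .
\]
The DAHA $\cH^0$ is the algebra generated by the $T_i$, $X_i^{\pm1}$ and $Y_i^{\pm1}$.
The Hecke symmetrizer $\sym$ projects onto the space $\Lambda$ of symmetric Laurent polynomials, so $\sym\cH^0\sym$ acts faithfully on $\Lambda$.
We use the following standard facts \cite{Ch}.
\begin{enumerate}
\item[(H1)] The monomials $X^\alpha Y^\beta T_w$ form a basis of $\cH^0$.
Their $\LL$-span is a subring with reduction $\CC[x^{\pm1},y^{\pm1}]\rtimes\Sigma_n$.
The algebra is bigraded by the degrees in $X$ and in $Y$.
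\item[(H2)] Symmetric polynomials in the $Y_i$ commute with the $T_j$.
The element $\omega:=X_1T_1\cdots T_{n-1}$ satisfies $\omega Y_i=Y_{i+1}\omega$ for $i<n$ and $\omega Y_n=q^{-2}Y_1\omega$.
Hence, for symmetric $f$,
\begin{equation}\label{Shift}
X_1f(Y_1,\dots,Y_n)=f(q^{-2}Y_1,Y_2,\dots,Y_n)X_1 .
\end{equation}
\item[(H3)] The $Y_i$ are simultaneously diagonalizable, with eigenvalues in $q^{2\ZZ}t^{2\ZZ}$.
The Macdonald polynomials $P_\lambda=P_\lambda(x;q^2,t^2)$, for dominant $\lambda\in\ZZ^n$, form a basis of $\Lambda$.
For symmetric $f$, the operator $f(Y)$ acts on $P_\lambda$ by the value of $f$ at $(q^{2\lambda_i}t^{2(n-i)})_{i}$.
\end{enumerate}

\subsection{Cyclotomic subalgebra}

\subsubsection{Dunkl elements}
Put $p(y):=\prod_a(y/Z_a-1)$ and
\[
D_1:=X_1^{-1}p(Y_1),\qquad D_{i+1}:=T_i^{-1}D_iT_i^{-1}.
\]
These elements commute \cite{BEF}.
The \emph{cyclotomic DAHA} $\cH$ is generated by the $T_i$, $X_i$, $D_i$ and $Y_i^{\pm1}$, and $\SH:=\sym\cH\sym$.
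Let $\cH^+$ be the subalgebra generated by the $T_i,X_i,D_i,Y_i$, and let $\SH^+:=\sym\cH^+\sym$.
The element $e_n(Y)$ commutes with each generator up to a power of $q$, so
\begin{equation}\label{Loc}
\SH=\bigcup_{j\ge0}e_n(Y)^{-j}\,\SH^+ .
\end{equation}

Multiplying all $Z_a$ by a common scalar does not change \eqref{Level}, and it changes $\cH$ only by an automorphism $Y_i\mapsto cY_i$ of $\cH^0$.
\emph{We therefore assume that no $Z_a$ equals $1$.}
Then there are functions $G_a:q^{2\ZZ}\to\CC(q)^\times$ with
\begin{equation}\label{Gdef}
G_a(1)=1,\qquad G_a(q^{-2}y)=(y/Z_a-1)\,G_a(y).
\end{equation}
The following observation goes back to \cite{BEF}.

\begin{lem}\label{Gamma}
Let $t=q^k$ and $\Gamma:=\prod_{a,i}G_a(Y_i)$. Then $D_i=\Gamma X_i^{-1}\Gamma^{-1}$.
\end{lem}

\begin{proof}
The operator $\Gamma$ is defined and invertible by (H3).
On any finite set of eigenvalues $G_a$ agrees with a polynomial, so (H2) applies to $\Gamma$.
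Thus $\Gamma$ commutes with the $T_i$, and \eqref{Shift} and \eqref{Gdef} give $\Gamma X_1^{-1}=X_1^{-1}p(Y_1)\Gamma$.
Now use $X_{i+1}^{-1}=T_i^{-1}X_i^{-1}T_i^{-1}$.
\end{proof}

\subsubsection{PBW}
We need only the spanning half of the PBW theorem.

\begin{thm}[{\cite[\S3]{BEF}}]\label{PBW}
$\cH^+$ is spanned by the monomials $X^\alpha Y^\beta T_wD^{\alpha'}$, where $w\in\Sigma_n$, $\alpha,\alpha',\beta\in\ZZ_{\ge0}^n$, and $\beta_i<\ell$ for all $i$.
\end{thm}

The order of the four factors plays no role in what follows.
Let $\cR\subset\CC[x^{\pm1},y^{\pm1}]$ be the subring generated by the $x_i$, $y_i$ and $z_i:=x_i^{-1}p(y_i)$.
The monomials in Theorem \ref{PBW} reduce to a basis of $\cR\rtimes\Sigma_n$.
Since their reductions are independent, a combination of them lies in the lattice of (H1) only if its coefficients lie in $\LL$.
Hence
\begin{equation}\label{RedH}
\overline{\cH^+}=\cR\rtimes\Sigma_n .
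\end{equation}

Grade $\cH^0$ and its reduction by $\deg X_i=\ell$, $\deg Y_i=2$ and $\deg T_i=0$.
Then $D_i$ has top degree $\ell$.
The ring $\cR$ is the $n$th tensor power of its $n=1$ version.
That ring has the basis $x^ay^b$ $(a,b\ge0)$, $z^ay^b$ $(a>0,\ b\ge0)$, whose leading monomials are distinct.
Label these elements by $(\ell a+b,b)$ and $(b,\ell a+b)$, respectively.
This shows that the space $\cR^{\Sigma_n}_{\le N}$ of invariants of degree at most $N$ has dimension $r_N$.

\subsubsection{Spherical generators}
From now on $e_r(X)$, $e_r(D)$ and $e_r(Y)$ are understood to be multiplied by $\sym$ on both sides.
We give them the weights $\ell r$, $\ell r$ and $2r$.
Let $\cG_N$ be the span of all products of these elements of total weight at most $N$.

\begin{prop}\label{Lower}
We have $\dim\cG_N=r_N$ and $\bigcup_N\cG_N=\SH^+$.
\end{prop}

\begin{proof}
Let $E_N\supset\cG_N$ be the space of elements of $\SH^+$ of degree at most $N$.
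By \eqref{RedH}, $\overline{E_N}\subset\cR^{\Sigma_n}_{\le N}$, where we omit the idempotent.
By \eqref{Dim}, it suffices to prove that $\overline{\cG_N}\supset\cR^{\Sigma_n}_{\le N}$.

For $b\ge1$, consider the derivation $\nabla_b:=(q^2-1)^{-1}[\sum_iY_i^b,-]$.
It maps $\cG_N$ to $\cG_{N+2b}$ and kills the $T_i$ and $Y_i$.
By \eqref{Shift},
\[
\nabla_bX_1=\frac{1-q^{-2b}}{q^2-1}\,Y_1^bX_1 .
\]
So $\nabla_b$ preserves the lattice and reduces to $b\sum_iy_i^bx_i\,\partial/\partial x_i$.
Applying it to $\sum_ix_i^a$ and $\sum_iz_i^a$, we find that $\overline{\cG_{\ell a+2b}}$ contains $\sum_ix_i^ay_i^b$ and $\sum_iz_i^ay_i^b$ for $a,b\ge1$.
The same is clear if $a=0$ or $b=0$.

Products of these power sums of total degree at most $N$ span $\cR^{\Sigma_n}_{\le N}$.
Indeed, the orbit sum of a basis tensor with $m$ nonconstant factors is a multiple of a product of $m$ power sums, modulo orbit sums of no larger degree with fewer nonconstant factors.
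\end{proof}

\section{Quantum groups}

\subsection{Representations}
Let $U:=U_q(\mathfrak{gl}_n)$, with $\Delta E_i=E_i\otimes q^{\alpha_i}+1\otimes E_i$ and $\Delta F_i=F_i\otimes1+q^{-\alpha_i}\otimes F_i$.
All modules are direct sums of the simple modules $V_\mu$ with $\mu\in\ZZ^n$ dominant.
We write $V$ for the vector representation, $\det:=\wedge^nV$, $\delta:=(n-1,\dots,1,0)$, and $\rho$ for the Weyl vector.

The finite-dimensional modules form a ribbon category \cite{RT,BK}.
We normalize the braiding $\sigma$ so that $\sigma_{V,V}=\tau\bR$, where $\tau$ is the flip and
\[
\bR=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i>j}E_{ji}\otimes E_{ij}.
\]
Put $\sigma^2_{A,B}:=\sigma_{B,A}\sigma_{A,B}$, and let $\tr_A$ be the quantum trace over a leftmost tensor factor $A$.
We recall two facts.
\begin{enumerate}
\item[(Q1)] The twist $\nu$ acts on $V_\mu$ by $q^{\langle\mu,\mu+2\rho\rangle}$, and $\nu_{A\otimes B}=\sigma^2_{A,B}(\nu_A\otimes\nu_B)$.
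In particular $\nu_V=q^n$, and $\sigma^2_{V,V_\mu}$ acts on the summand $V_{\mu+\epsilon_i}$ by $q^{2(\mu_i+1-i)}$.
\item[(Q2)] $\tr_{\wedge^rV}\sigma^2_{\wedge^rV,V_\mu}$ is the scalar $e_r(q^{2(\mu_1+\rho_1)},\dots,q^{2(\mu_n+\rho_n)})$.
\end{enumerate}

Let $\cU:=U^{\otimes\ell}$, with factors indexed by the vertices $a\in\ZZ/\ell\ZZ$.
We write $B_{(a)}$ for a $U$-module $B$ placed at the vertex $a$.
Rotating the vertices gives a ribbon automorphism $\theta$ of the category of $\cU$-modules, with $\theta B_{(a)}=B_{(a+1)}$.
Put $\VV:=\bigoplus_aV_{(a)}$ and identify $\theta\VV$ with $\VV$.
Let $\Pi_j$ be the projection of $\VV\otimes\VV$ onto $\bigoplus_aV_{(a+j)}\otimes V_{(a)}$.
The braiding between different vertices is the flip, so on $\VV\otimes\VV$ the Hecke relation reads
\begin{equation}\label{Hecke}
\sigma-\sigma^{-1}=(q-q^{-1})\Pi_0 .
\end{equation}

\subsection{Matrices}
Let $\cB$ be a $\cU$-module algebra.
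An \emph{equivariant matrix} $A\to A'$ over $\cB$ is a $\cU$-linear map $A\to A'\otimes\cB$.
Such matrices are composed by matrix multiplication, and the quantum trace of a square one is an invariant of $\cB$.
On an equivariant $\cB$-module $M$, such a matrix acts as a morphism $A\otimes M\to A'\otimes M$.

\emph{A matrix applied to a longer tensor product always acts on the rightmost factors.}
For instance, on $\VV\otimes\VV$ the symbol $\bX$ means $1\otimes\bX$.
We abbreviate $\bX':=\sigma^{-1}\bX\sigma$.

\subsection{Etingof--Kirillov theory}
For $k\ge1$ put $U_k:=S^{n(k-1)}V\otimes\det^{1-k}$, and identify its zero weight space, which is a line, with $\CC(q)$.
For an intertwiner $\phi:B\to B\otimes U_k$, define the Laurent polynomial
\[
\Tr\phi:=\sum_{\eta}x^{-\eta}\,\tr\big(\phi|_{B[\eta]}\big).
\]
Here $B[\eta]$ is a weight space, and the trace is the ordinary partial trace over it.

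\begin{thm}[{\cite[\S4, Lemma 1 and Theorem 1]{EK}}]\label{EKThm}
The space $\Hom_U(V_\mu^*,V_\mu^*\otimes U_k)$ vanishes unless $\mu=\lambda+(k-1)\delta$ with $\lambda$ dominant.
In that case it is a line.
It has a generator $\phi_\lambda$ such that $\Tr\phi_0\neq0$ and $\Tr\phi_\lambda=P_\lambda(x;q^2,q^{2k})\Tr\phi_0$.
\end{thm}

To pass from the statement in \cite{EK} to this one, we have dualized $V_\mu$ and inverted $x$, using $P_{-w_0\lambda}(x^{-1})=P_\lambda(x)$.
Inverting $q$ in the coproduct has no effect, because $P_\lambda(x;q,t)=P_\lambda(x;q^{-1},t^{-1})$.

\section{Quantum differential operators}

\subsection{The cyclic quiver}

\subsubsection{Definition}
Let $\bX$ and $\bD$ be matrices on $\VV$ whose only nonzero blocks are
\[
\bX^{(a)}:V_{(a+1)}\to V_{(a)},\qquad \bD^{(a)}:V_{(a)}\to V_{(a+1)} .
\]
The algebra $\cD$ is generated by their entries, subject to the following relations on $\VV\otimes\VV$:
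\begin{align}
\sigma\bX\sigma\bX&=\bX\sigma\bX\sigma,\label{XX}\\
\sigma^{-1}\bD\sigma^{-1}\bD&=\bD\sigma^{-1}\bD\sigma^{-1},\label{DD}\\
\sigma^{-1}\bD\sigma^{-1}\bX\sigma&=\bX\sigma\bD+(q-q^{-1})\Pi_1 .\label{DX}
\end{align}
We let $\cU$ act so that $\bX$ and $\bD$ are equivariant.
Let $F_N\cD$ be the span of the products of at most $N$ generators.

This is the algebra $\cD_\ell$ of \cite{Wen}, which for $\ell\ge2$ is due to Jordan \cite{Jo}.
To see this, substitute $\sigma=\tau\bR$, $\bX=\bX_2$ and $\tau\bX\tau=\bX_1$.
For $\ell=1$ the relations become
\begin{gather*}
\bR_{21}\bX_1\bR\bX_2=\bX_2\bR_{21}\bX_1\bR,\qquad
\bR^{-1}\bD_1\bR_{21}^{-1}\bD_2=\bD_2\bR^{-1}\bD_1\bR_{21}^{-1},\\
\bD_1\bR_{21}^{-1}\bX_2\bR_{21}=\bR\bX_2\bR_{21}\bD_1+(q-q^{-1})\bR\tau,
\end{gather*}
as in \cite[\S4.3]{Wen}.
For $\ell\ge2$, take blocks of these three formulas.
Each $R$-matrix that meets two different vertices is erased, and the last term survives only between $\bD^{(a)}$ and $\bX^{(a)}$.
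This produces the lists in \cite[\S4.1]{Wen}; see also Remark \ref{Conventions}.

\subsubsection{Commutation relations}
Define the block diagonal matrices
\[
\bL:=1+\bX\bD,\qquad \bY:=1+\bD\bX .
\]

\begin{lem}\label{Comm}
We have
\begin{equation}\label{YX}
\bY'\bX=\bX\,\sigma\bY\sigma,\qquad \bD\bY'=\sigma\bY\sigma\,\bD .
\end{equation}
Given \eqref{XX}, the first identity is \eqref{DX} multiplied on the right by $\bX$.
Moreover, $\bY'$ commutes with $\bL$, and $\bY'\bY$ commutes with $\sigma$.
\end{lem}

\begin{proof}
The block shapes give $\Pi_1\bX=\bX\Pi_0$ and $\bD\Pi_1=\Pi_0\bD$.
Multiply \eqref{DX} on the right by $\bX$ and use \eqref{XX} and \eqref{Hecke}.
Then multiply \eqref{DX} on the left by $\bD$ and use \eqref{DD} and \eqref{Hecke}.
The results are
\begin{align*}
\sigma^{-1}(\bY-1)\sigma\bX\sigma^{-1}&=\bX\sigma(\bY-1)+\bX(\sigma-\sigma^{-1}),\\
\sigma^{-1}\bD\sigma^{-1}(\bY-1)\sigma&=(\bY-1)\sigma\bD+(\sigma-\sigma^{-1})\bD,
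\end{align*}
which simplify to \eqref{YX}.
It follows that $\bY'$ commutes with $\bX\bD$ and that $\sigma\bY\sigma$ commutes with $\bD\bX$.
The latter is the reflection equation $\sigma\bY\sigma\bY=\bY\sigma\bY\sigma$, which says that $\bY'\bY$ commutes with $\sigma$.
\end{proof}

\subsubsection{Function representation}
Let $W=V_{\mu^1}\boxtimes\dots\boxtimes V_{\mu^\ell}$ run over the simple $\cU$-modules, and put
\[
\cO:=\bigoplus_W\theta W\otimes W^* .
\]
This is a coend.
That is, for every finite-dimensional $W$ there is a map $\iota_W:\theta W\otimes W^*\to\cO$, and for $f:W\to W'$ we have
\begin{equation}\label{Coend}
\iota_{W'}(\theta f\otimes1)=\iota_W(1\otimes f^*).
\end{equation}

We use the standard half-braiding of a coend, twisted by $\theta$.
Define $\beta_A:\theta A\otimes\cO\to\cO\otimes A$ by inserting the coevaluation into $A^*\otimes A$ at the right end of $\theta A\otimes\theta W\otimes W^*$ and then applying $\iota_{A\otimes W}$.
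This map is natural in $A$ and satisfies $\beta_{A\otimes B}=(\beta_A\otimes1)(1\otimes\beta_B)$.
It is invertible, by \eqref{Coend} and the zigzag identities.
Its inverse inserts the coevaluation into $\theta A\otimes\theta A^*$ at the left end of $\theta W\otimes W^*\otimes A$ and then applies $\iota_{A^*\otimes W}$.

Define
\begin{align*}
X_A&:=\sigma_{\cO,A}\,\beta_A:\theta A\otimes\cO\to A\otimes\cO,\\
Y^0_A&:=\sigma^2_{A,\theta W}\otimes1\quad\text{on }A\otimes\theta W\otimes W^*,\\
\gamma&:=\prod_{a,i}G_a\big(q^{2(\mu^a_i+n-i)}\big)\quad\text{on }\theta W\otimes W^* .
\end{align*}

\begin{prop}\label{Rep}
There is an equivariant action of $\cD$ on $\cO$ in which
\[
\bX=X_\VV,\qquad \bD=\gamma\bX^{-1}\gamma^{-1},\qquad \bY|_{V_{(a)}\otimes\cO}=q^{2n}Z_{a-1}^{-1}\,Y^0_{V_{(a)}} .
\]
The matrix $\bL^{-1}\bY$ acts on $V_{(a)}\otimes\cO$ by $q^{2n}(Z_a/Z_{a-1})\,\sigma^2_{V_{(a)},\cO}$.
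\end{prop}

\begin{proof}
Define three operators by the displayed formulas, and write $\beta=\beta_\VV$ and $Y^0=Y^0_\VV$.

We first check that $\bY=1+\bD\bX$.
Let $W'\subset V_{(a)}\otimes W$ be the summand in which $\mu^a$ is replaced by $\mu^a+\epsilon_i$, and put $y:=q^{2(\mu^a_i+n-i)}$.
On $\theta W'\otimes W^*\subset V_{(a+1)}\otimes\cO$, the operator $\bY$ acts by $q^2y/Z_a$, by (Q1).
The operator $\bX$ sends this subspace into $\VV\otimes\theta W'\otimes W'^*$.
So $\bD\bX$ acts on it by $G_a(y)/G_a(q^2y)=q^2y/Z_a-1$, as required.

Next we check the relations.
For any morphism $f:C\otimes\cO\to C'\otimes\cO$, naturality of $\sigma_{-,B}$ gives
\begin{equation}\label{Slide}
f\,\sigma_{C,B}\,X_B=\sigma_{C'\otimes\cO,B}\,(f\otimes1)(1\otimes\beta_B).
\end{equation}
Taking $f=X_A$, we obtain
\begin{equation}\label{Fusion}
X_{A\otimes B}=\sigma_{A,B}^{-1}\,X_A\,\sigma_{\theta A,B}\,X_B .
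\end{equation}
By naturality $X_{\VV\otimes\VV}$ commutes with $\sigma$, and this is \eqref{XX}.
Inverting \eqref{XX} and conjugating by $\gamma$ gives \eqref{DD}.

Now take $f=Y^0$ in \eqref{Slide}.
The map $\beta$ absorbs the second factor $\VV$ into $\theta W$, and the double braiding of $\VV$ with $\VV\otimes\theta W$ is $\sigma Y^0\sigma$.
Hence $(Y^0\otimes1)(1\otimes\beta)=(1\otimes\beta)\,\sigma Y^0\sigma$, and \eqref{Slide} becomes $Y^0\sigma\bX=\sigma\bX\sigma Y^0\sigma$.
The same identity holds for $\bY$, since the extra scalar depends on the same tensor factor on both sides.
This is the first identity in \eqref{YX}.
As $\bX$ is invertible, Lemma \ref{Comm} shows that it is equivalent to \eqref{DX}.

It remains to compute $\bL=\bX\bY\bX^{-1}$.
Let $\hat\nu$ act on $\theta W\otimes W^*$ by the scalar $\nu_W=\nu_{W^*}$, and let $Y^1:=1\otimes\sigma^2_{W^*,\VV}$ on $\theta W\otimes W^*\otimes\VV$.
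The descriptions of $\beta^{\pm1}$ and (Q1) give
\[
\beta^{-1}\hat\nu\beta=q^n\hat\nu\,Y^0,\qquad \beta\hat\nu\beta^{-1}=q^n\hat\nu\,Y^1 .
\]
Conjugating the first equation by $\beta$ and using the second, we get $\beta Y^0\beta^{-1}=q^{-2n}(Y^1)^{-1}$.
By the hexagon identities,
\[
(\bX Y^0\bX^{-1})^{-1}Y^0=q^{2n}\,\sigma_{\cO,\VV}Y^1\sigma_{\cO,\VV}^{-1}\,Y^0=q^{2n}\sigma^2_{\VV,\cO}.
\]
Restoring the scalars in $\bY$ contributes $Z_a/Z_{a-1}$ at the vertex $a$.
\end{proof}

\subsubsection{Quantum traces}
Let $B$ be a simple $U$-module and $A:=B\boxtimes\dots\boxtimes B$, so that $\theta A=A$ canonically.
Define $m_B\in\End_\cU(\cO)$ by inserting a coevaluation in the middle:
\[
m_B\,\iota_W:=\iota_{W\otimes A}\,(1_{\theta W}\otimes\mathrm{coev}_A\otimes1_{W^*}).
\]

\begin{lem}\label{Tangle}
We have $\tr_AX_A=m_B$ and $\tr_AX_A^{-1}=m_{B^*}$.
\end{lem}

\begin{proof}
Draw $\sigma_{C,C'}$ with the strand $C$ on top.
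The map $(\tr_AX_A)\iota_W$ is a ribbon tangle followed by $\iota_{A\otimes W}$.
The tangle consists of two strands $\theta W$ and $W^*$, and one arc coloured by $A$ that passes under both.
Apply \eqref{Coend} to $f=\sigma_{W,A}$ in order to replace $\iota_{A\otimes W}$ by $\iota_{W\otimes A}$.
This adds the crossings $\sigma_{\theta W,\theta A}^{-1}$ and $\sigma_{W^*,A^*}$, in which the arc is again underneath.

The arc now lies entirely below the two strands and has both ends between them.
It can therefore be pulled into the middle.
It is unknotted, and its two self-crossings $\sigma_{A^*,A}$ and $\sigma_{A,A}$ have opposite signs.
So it equals $\mathrm{coev}_A$.

For $X_A^{-1}=\beta_A^{-1}\sigma_{\cO,A}^{-1}$ the argument is the same, with $A^*$ in place of $A$ and no self-crossings.
\end{proof}

Extend $\bY$ to tensor powers of $\VV$ by $\bY_{A\otimes B}:=\sigma_{A,B}^{-1}\bY_A\sigma_{A,B}\bY_B$.
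By the reflection equation, these matrices restrict to the summands $\wedge^rV_{(a)}$.
Put $w_r^{(a)}:=\tr\bY_{\wedge^rV_{(a)}}$, a quantum trace.
It is an invariant in $F_{2r}\cD$, and $w_n^{(a)}$ is the quantum determinant of the $a$th block of $\bY$.

\begin{prop}\label{Traces}
For $1\le r\le n$ there are invariants $u_r,v_r\in F_{\ell r}\cD$, defined over $\CC(q)$, which act on $\cO$ by
\[
u_r=m_{\wedge^rV},\qquad v_r=\gamma\,m_{(\wedge^rV)^*}\,\gamma^{-1}.
\]
The element $w_r^{(a+1)}$ acts on $\theta W\otimes W^*$ by $(q^{n+1}/Z_a)^r\,e_r\big(q^{2(\mu^a+\delta)}\big)$.
\end{prop}

\begin{proof}
By \eqref{Fusion}, $X_{\VV^{\otimes j}}$ is a word in braidings, their inverses, and $j$ copies of $\bX$.
Hence $\gamma X_{\VV^{\otimes j}}^{-1}\gamma^{-1}$ is such a word with $j$ copies of $\bD$.
The module $A=(\wedge^rV)^{\boxtimes\ell}$ is a summand of $\VV^{\otimes\ell r}$.
By naturality, $X_A$ and $\gamma X_A^{-1}\gamma^{-1}$ are therefore the actions of equivariant matrices with entries in $F_{\ell r}\cD$.
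Let $u_r$ and $v_r$ be their quantum traces, and apply Lemma \ref{Tangle}.

The operators $Y_A^0$ satisfy the same recursion as the $\bY_A$, by the hexagon identities.
So the last claim follows from (Q2).
\end{proof}

\subsection{Quantum Weyl algebra}
The algebra $\cW$ of \cite{GZ} is placed at the vertex $1$, and we write $V$ for $V_{(1)}$ here.
It is generated by the entries $\zeta_i$ of an equivariant row $\bx:V\to\KK$ and the entries $\partial_i$ of an equivariant column $\bd:\KK\to V$.
The relations are
\begin{equation}\label{Weyl}
\bx\bx\sigma=q\,\bx\bx,\qquad \sigma\bd\bd=q\,\bd\bd,\qquad \bd\bx=1+q\,\bx\sigma\bd .
\end{equation}
In coordinates, the last one says
\begin{equation}\label{WeylCoord}
\partial_i\zeta_j=q\zeta_j\partial_i\quad(i\ne j),\qquad
\partial_i\zeta_i=1+q^2\zeta_i\partial_i+(q^2-1)\sum_{j<i}\zeta_j\partial_j .
\end{equation}
The algebra acts equivariantly on $S:=\cW/\sum_i\cW\partial_i\cong\bigoplus_jS^jV$.
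Put $\bQ:=1+(q^2-1)\bd\bx$.

\begin{lem}\label{WeylLem}
The matrix $q^{-2}\bQ$ acts on $V\otimes S$ by $\sigma^2_{V,S}$.
On $V\otimes V$ we have
\begin{equation}\label{QRel}
(\sigma-q)(\bQ'-1)(\bQ-\sigma^{-2})=0 .
\end{equation}
\end{lem}

\begin{proof}
On $V\otimes S^jV$, the operator $\bd\bx$ factors through $S^{j+1}V$.
It kills the other summand and acts on the highest weight vector by $(q^{2j+2}-1)/(q^2-1)$.
So the eigenvalues of $q^{-2}\bQ$ are $q^{2j}$ and $q^{-2}$, in agreement with (Q1).

The last relation in \eqref{Weyl} gives
\[
(\bQ-1)\sigma(\bQ-1)=q^{-1}(q^2-1)^2\,\bd\bd\bx\bx-(q-q^{-1})(\bQ-1).
\]
Since $(\sigma-q)\bd\bd=0$ and $q-q^{-1}=\sigma-\sigma^{-1}$, we obtain $(\sigma-q)(\bQ-1)(\sigma\bQ-\sigma^{-1})=0$.
Multiply on the left by $\sigma^{-1}$.
\end{proof}

\section{Harish-Chandra isomorphism}

\subsection{Quantum Hamiltonian reduction}

\subsubsection{Definition}
We recall the construction from \cite{Jo,Wen}.
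Let $\cM:=\cD\,\widetilde\otimes\,\cW$ be the braided tensor product, in which $\cW$ moves past $\cD$ by $\sigma_{\cW,\cD}$.
By naturality of the braiding, $\bQ'$ commutes with $\bL$ and $\bY$ on $V_{(1)}\otimes V_{(1)}$.

By the hexagon identities, \eqref{YX} remains true with $\bY_A$ in place of $\bY$.
Taking $A=\det_{(a)}$ shows that $w_n^{(a)}$ commutes with every generator up to a power of $q$.
The same is true of $\qdet\bQ$ \cite{Jo}.
Let $\cD^\star$ be the localization of $\cD$ at the $w_n^{(a)}$, and let $\cM^\star$ be the localization of $\cM$ at the $w_n^{(a)}$ and $\qdet\bQ$.
Then $\bY$ is invertible over $\cD^\star$.
So is $\bL$, with inverse $1-\bX\bY^{-1}\bD$, so inverting its quantum determinants adds nothing.

The moment map is the block diagonal matrix
\[
\bM|_{V_{(1)}}:=q^{-2}\,\bL^{-1}\bY\bQ,\qquad \bM|_{V_{(a)}}:=\bL^{-1}\bY\quad(a\ne1).
\]
The moment map equation for $\cD^\star$ says that $\sigma\bL^{-1}\bY\sigma$ commutes with $\bX$ and $\bD$.
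For every $\ell$, it follows from \eqref{YX} and its mirror image, in which $(\bX,\bD,\bY,\sigma)$ is replaced by $(\bD,\bX,\bL,\sigma^{-1})$.

\begin{defn}
Let $I\subset\cM^\star$ be the left ideal generated by the entries of the matrices $\bM|_{V_{(a)}}-\xi_a$, with $\xi$ as in \eqref{Level}.
The \emph{quantized multiplicative quiver variety} is the algebra $\cA:=(\cM^\star/I)^\cU$.
\end{defn}

By complete reducibility, $\cA=(\cM^\star)^\cU/I^\cU$.
Let $F_N\cA$ be the image of $(F_N\cD)^\cU$, and let $\cA'$ be the image of $(\cD^\star)^\cU$.
We write $\equiv$ for entrywise congruence modulo $I$.
A congruence may be multiplied on the left by any matrix, and on the right by a scalar matrix.
With $c:=q^2\xi_1$, we have
\begin{equation}\label{Cong}
\bY\bQ\equiv c\bL\ \text{ on }V_{(1)},\qquad \bY\equiv\xi_a\bL\ \text{ on }V_{(a)}\quad(a\ne1).
\end{equation}

\begin{rem}\label{Conventions}
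Our formulas differ from the printed ones in \cite{Wen} in three places.
\begin{enumerate}
\item We use the Dunkl elements of \cite{BEF}. Wen uses a version with inverted and rescaled parameters $Z$.
\item For $\ell=2$, relation \eqref{DX} contains the block $\bD_1^{(a)}\bX_2^{(a+1)}=\bR\bX_2^{(a+1)}\bD_1^{(a)}\bR_{21}^{-1}$.
This is the superposition of the two relations for adjacent arrows, as the braided tensor product requires.
The factor $\bR$ is printed as $\bR_{21}^{-1}$ in \cite{Wen}, which we read as a misprint.
\item In Wen's notation, $\cA$ is $\cA_\ell(\mathsf Z,\mathsf K)$ with $\mathsf K=(q^{1-n}t^{-1},q^{-n},\dots,q^{-n})$, whereas he prints $\mathsf K_1=q^{-1}t$.
In both papers this parameter is meant to be the one for which the reduction acts on Etingof--Kirillov intertwiners.
Our value is the one computed in Proposition \ref{Radial} from the moment map as written.
\end{enumerate}
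\end{rem}

\subsubsection{Eliminating the framing}

\begin{lem}\label{Frame}
The image of $(\cD^\star\,\widetilde\otimes\,\cW)^\cU$ in $\cA$ is $\cA'$.
\end{lem}

\begin{proof}
The product over all vertices of the elements $q^{\epsilon_1+\dots+\epsilon_n}$ acts trivially on $\cD^\star$.
So the invariants lie in $\cD^\star\cW_0$, where $\cW_0$ is spanned by the words with equally many letters $\zeta$ and $\partial$.
The relations \eqref{WeylCoord} are triangular, so they let us move the letters $\zeta$ and $\partial$ past each other in either direction, modulo shorter words.
Thus $\cW_0=\bigcup_j\cW_0^j$, where $\cW_0^j$ is spanned by the products of at most $j$ entries of $\bQ$.

Each $\cW_0^j$ is a submodule, so $\cW_0^j\cD^\star\subset\cD^\star\cW_0^j$.
Since $\bQ\equiv c\bY^{-1}\bL$,
\[
\cW_0^{j+1}\subset\cW_0^j\cD^\star+I\subset\cD^\star\cW_0^j+I .
\]
By induction, $\cD^\star\cW_0\subset\cD^\star+I$. Now take invariants.
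\end{proof}

The framing leaves behind a relation which says, at $q=1$, that $c\bL-\bY$ has rank at most one.

\begin{lem}\label{Rank}
On $V_{(1)}\otimes V_{(1)}$ we have
\begin{equation}\label{RankRel}
(\sigma-q)\big(c^2\bL\bL'-c\bY'\bL-c\,\sigma^{-1}\bY'\bL\sigma^{-1}+\bY'\bY\sigma^{-2}\big)\equiv0 .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{QRel} on the left by $\bY'\bY$, which commutes with $\sigma$.
By \eqref{Cong},
\begin{align*}
\bY'\bY\bQ&\equiv c\bY'\bL,\\
\bY'\bY\bQ'&=\sigma^{-1}\bY'\bY\bQ\sigma\equiv c\,\sigma^{-1}\bY'\bL\sigma,\\
\bY'\bY\bQ'\bQ&=\bY'\bQ'\bY\bQ\equiv c\bY'\bQ'\bL=c\bL\bY'\bQ'\equiv c^2\bL\bL' .
\end{align*}
In the last line we used that $\bQ'$ commutes with $\bY$ and $\bL$, and that $\bY'$ commutes with $\bL$.
Substituting these into the expanded product gives \eqref{RankRel}.
\end{proof}

\subsection{Classical degeneration}
Let $G:=GL_n(\CC)^\ell$.
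In the next lemma $\bX$ and $\bD$ have the same block shapes as before, but their entries commute.
Put $\bK:=\bX\bD-\bD\bX$.
Let $\cB$ be the quotient of the polynomial ring in the entries of $\bX$ and $\bD$ by the following relations: the blocks of $\bK$ at the vertices $a\ne1$ vanish, and so do the $2\times2$ minors of its block at the vertex $1$.

\begin{lem}\label{Classical}
The invariants of degree at most $N$ in $\cB$ span a space of dimension at most $r_N$.
\end{lem}

\begin{proof}
Let $1_a$ be the projection onto the vertex $a$.
By \cite{LP}, the ring $\cB^G$ is generated by the traces $\tr(1_aw)$, where $w$ is a word in $\bX$ and $\bD$.
Say that $w$ has \emph{type} $(i,j)$ if it has $i$ letters $\bX$ and $j$ letters $\bD$.

First we show that $\tr(\bK w)=0$ for all $w$, by induction on the length.
Since the minors vanish, $\tr(\bK u\bK v)=\tr(\bK u)\tr(\bK v)$.
Exchanging two adjacent letters of $w$ changes $\tr(\bK w)$ by a term of this form, in which $u$ and $v$ are shorter than $w$.
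So $\tr(\bK w)$ depends only on the type $(i,j)$, and
\[
0=\tr\big([\bX,\bD^{j+1}]\bX^i\big)=(j+1)\tr(\bK w).
\]

Consequently, exchanging two adjacent letters does not change $\tr(1_aw)$.
Indeed, the difference is $\pm\tr(1_au\bK v)$, and $\tr(1_au\bK v)$ equals either $\tr(\bK vu)$ or $0$.
Moving the first letter of $w$ to the end changes $a$ by $\pm1$.
Hence, for nonempty $w$, the trace $\tr(1_aw)$ depends only on the type of $w$.
Call it $p_{i,j}$. It vanishes unless $i\equiv j\pmod \ell$.

Finally, any $n+1$ matrices $A_0,\dots,A_n$ of size $n$ over a commutative ring satisfy
\[
\sum_{s\in\Sigma_{n+1}}\operatorname{sgn}(s)\prod_{(i_1\cdots i_m)\text{ a cycle of }s}\tr(A_{i_1}\cdots A_{i_m})=0,
\]
because $\wedge^{n+1}\CC^n=0$ (see \cite{Pr}).
Apply this to the blocks at the vertex $1$ of words of types $(i,j)$ with $i\equiv j$.
It expresses any product of $n+1$ of the $p_{i,j}$ through shorter products of the same degree.
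So $\cB^G$ is spanned by the products of at most $n$ of the $p_{i,j}$, and $r_N$ counts those of degree at most $N$.
\end{proof}

\begin{prop}\label{Upper}
We have $\dim F_N\cA\le r_N$.
\end{prop}

\begin{proof}
Let $\cT$ be the free algebra on the entries of $\bX$ and $\bD$.
Let $\cT_N$ be the span of the words of length at most $N$, with the lattice spanned by these words.
Let $J_N$ be the kernel of $\cT_N\to\cM^\star/I$, so that $F_N\cA\cong(\cT_N/J_N)^\cU$.
The reduction $\overline{J_N}$ is a $G$-submodule of $\overline{\cT_N}$.
By \eqref{Dim} it has the same weight multiplicities as $J_N$.
Characters determine multiplicities in the same way for $\cU$ and for $G$, so
\[
\dim F_N\cA=\dim\big(\overline{\cT_N}/\overline{J_N}\big)^G .
\]

The space $J_N$ contains all two-sided multiples of \eqref{XX}--\eqref{DX} of length at most $N$.
At $q=1$ these relations say that the generators commute.
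It also contains all left multiples, of length at most $N$, of the entries of \eqref{RankRel} and of $(\xi_a\bL-\bY)|_{V_{(a)}}$ for $a\neq1$.
These have coefficients in $\LL$.
At $q=1$ we have $\sigma=\tau$, $c=Z_1/Z_\ell$ and $\xi_a=Z_a/Z_{a-1}$, and \eqref{RankRel} becomes
\[
(\tau-1)\big((c\bL-\bY)\otimes(c\bL-\bY)\big).
\]
Its entries are the $2\times2$ minors of $c\bL-\bY$ at the vertex $1$.

Substitute $\bD^{(a)}\mapsto Z_a^{-1}\bD^{(a)}$.
The top degree parts of all these relations are then, up to nonzero scalars, the defining relations of $\cB$.
So the associated graded of $\overline{\cT_N}/\overline{J_N}$ is a quotient of the part of $\cB$ of degree at most $N$.
Now apply Lemma \ref{Classical}.
\end{proof}

\subsection{Radial parts}

\subsubsection{The case $t=q^k$}

\begin{prop}\label{Radial}
For $t=q^k$ with $k\ge1$, there is an algebra homomorphism $\rad:\cA\to\End(\Lambda)$ such that
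\begin{equation}\label{Images}
u_r\mapsto e_r(X),\qquad v_r\mapsto e_r(D),\qquad w_r^{(a+1)}\mapsto (q^{n+1}/Z_a)^r\,e_r(Y),\qquad \qdet\bQ\mapsto t^{2n}.
\end{equation}
\end{prop}

\begin{proof}
The algebra $\cM$ acts on $\cO\otimes S$, with $\cW$ moving past $\cO$ by the braiding.
By Lemma \ref{WeylLem} and (Q2), $\qdet\bQ$ acts on $\cO\otimes S^jV$ by $q^{2n+2j}$.
The $w_n^{(a)}$ act invertibly by Proposition \ref{Traces}.
So the action extends to $\cM^\star$.

The matrix $q^{-2}\bQ$ acts by $\sigma_{V,\cO}^{-1}(1\otimes\sigma^2_{V,S})\sigma_{V,\cO}$.
Together with Proposition \ref{Rep} and the hexagon identities, this gives
\[
\bM=q^{2n}(Z_a/Z_{a-1})\,\sigma^2_{V_{(a)},\,\cO\otimes S}\qquad\text{on }V_{(a)}\otimes\cO\otimes S .
\]
Let $\cN\subset\cO\otimes S$ be the isotypic component of $\det_{(1)}^{k-1}$.
By (Q1), the double braiding of $V_{(a)}$ with $\cN$ is $q^{2(k-1)}$ for $a=1$, and it is $1$ otherwise.
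So $\bM$ acts on $\VV\otimes\cN$ by the scalars \eqref{Level}.
Hence $I$ kills $\cN$, and $\cA$ acts on $\cN$.

By weights, only $S^{n(k-1)}V$ contributes to $\cN$.
This gives the image of $\qdet\bQ$, and it shows that
\[
\cN\cong\bigoplus_W\Hom_\cU\big(\theta W^*,\,W^*\otimes(U_k)_{(1)}\big).
\]
Schur's lemma at the vertices $a\ne1$ forces all $\mu^a$ to equal a single weight $\mu$.
A homomorphism is then given by some $\phi\in\Hom_U(V_\mu^*,V_\mu^*\otimes U_k)$ at the vertex $1$ and by identity maps elsewhere.
By Theorem \ref{EKThm}, the map $\phi\mapsto\Tr\phi/\Tr\phi_0$ identifies $\cN$ with $\Lambda$ and sends $\phi_\lambda$ to $P_\lambda$.
This defines $\rad$.

For $\mu=\lambda+(k-1)\delta$ we have $q^{2(\mu_i+n-i)}=q^{2\lambda_i}t^{2(n-i)}$.
By (H3), $\gamma$ therefore acts as $\Gamma$, and $w_r^{(a+1)}$ acts as stated.

Let $B$ be $\wedge^rV$ or its dual.
The operator $m_B$ replaces $\phi$ by $1_{B^*}\otimes\phi$, and the identity maps at the other vertices by those of $B^*\otimes V_\mu^*$.
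The module $B^*\otimes V_\mu^*$ is multiplicity free.
So by \eqref{Coend}, the resulting element of $\cN$ is the sum of the diagonal blocks of $1_{B^*}\otimes\phi$.
Its weighted trace is
\[
\Tr(1_{B^*}\otimes\phi)=\operatorname{ch}_B(x)\Tr\phi .
\]
Thus $u_r$ acts by $e_r(X)$.
Likewise $v_r$ acts by $\Gamma e_r(X^{-1})\Gamma^{-1}$, which is $e_r(D)$ by Lemma \ref{Gamma}.
\end{proof}

\subsubsection{Generic $t$}\label{Generic}
Let $\Lambda_q$ be the space of symmetric Laurent polynomials over $\CC(q)$, and consider the ring of germs
\[
\cE:=\prod_{k\ge1}\End(\Lambda_q)\Big/\bigoplus_{k\ge1}\End(\Lambda_q).
\]
It is a $\CC(q,t)$-algebra via $t\mapsto(q^k)_k$.

Any element of $\SH$ can be specialized at $t=q^k$ for all large $k$.
The resulting homomorphism $\SH\to\cE$ is injective, because a nonzero rational function of $t$ has finitely many zeros.

Any element of $(\cM^\star)^\cU$ can also be specialized for all large $k$.
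If it lies in $I$, then its specializations lie in the corresponding ideals for all large $k$.
So the maps of Proposition \ref{Radial} combine into a $\KK$-algebra homomorphism $\rad:\cA\to\cE$.
It satisfies \eqref{Images}, since $u_r$, $v_r$ and $w_r^{(a)}$ do not depend on $t$.

\subsubsection{Proof of the Main Theorem}
If $t=q^k$, put $\cE:=\End(\Lambda)$.
In both cases we now have a subalgebra $\SH\subset\cE$ and a homomorphism $\rad:\cA\to\cE$ satisfying \eqref{Images}.

By Proposition \ref{Traces} and \eqref{Images}, $\rad(F_N\cA)$ contains $\cG_N$.
By Propositions \ref{Lower} and \ref{Upper},
\[
r_N=\dim\cG_N\le\dim\rad(F_N\cA)\le\dim F_N\cA\le r_N .
\]
So $\rad$ maps $F_N\cA$ isomorphically onto $\cG_N$.
It therefore maps $\bigcup_NF_N\cA$ isomorphically onto $\SH^+$.

The elements of $\cA'$ are the fractions $w^{-1}u$, where $w$ is a product of the $w_n^{(a)}$ and $u\in\bigcup_NF_N\cA$.
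Each $\rad(w)$ is a nonzero multiple of a power of $e_n(Y)$, and every power occurs.
By \eqref{Loc}, $\rad$ maps $\cA'$ isomorphically onto $\SH$.

Finally, $\qdet\bQ$ lies in $\cA'$ by Lemma \ref{Frame}, and its image is $t^{2n}$.
So it equals the scalar $t^{2n}$ in $\cA$.
Every invariant of $\cM^\star$ is a power of $(\qdet\bQ)^{-1}$ times an invariant of $\cD^\star\,\widetilde\otimes\,\cW$.
Lemma \ref{Frame} now gives $\cA=\cA'$, and $\rad:\cA\to\SH$ is an isomorphism.\qed

\end{document}
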